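\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\textup{L}}
\newcommand{\V}{\textup{V}}
\newcommand{\NN}{\textup{N}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The endpoint variational Menshov--Paley--Zygmund theorem]{The variational Menshov--Paley--Zygmund theorem at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $f\in\LL^p$, $1<p<2$, the truncated Fourier integrals of $f$ are known to have finite $\varrho$-variation almost everywhere when $\varrho>p$, and this is false when $\varrho<p$. We settle the remaining case $\varrho=p$. The $p$-variation is of weak type $(p,p')$, with optimal Lorentz spaces on both sides, and the corresponding jump inequality is of strong type. Both facts follow from an endpoint version of the Christ--Kiselev lemma, which also applies to bounded orthonormal systems and to Fourier restriction.
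\end{abstract}

\maketitle

\section{Introduction and statement of the results}
The Fourier transform of a function $f\in\LL^p(\R^d)$, $1<p<2$, is defined by a limiting procedure in $\LL^{p'}(\R^d)$, where $p'=p/(p-1)$. It is a classical fact that it is also the almost everywhere limit of
\[ S_tf(\xi):=\int_{|x|\leq t}f(x)e^{-2\pi i x\cdot\xi}\dd x,\qquad t\geq0. \]
This goes back to Menshov, Paley, and Zygmund; see \cite{Z36,Z}. Christ and Kiselev \cite{CK} found the general principle behind it: a bounded operator from $\LL^p$ to $\LL^q$ with $p<q$ has bounded maximal truncations along every increasing family of sets.

There are two standard ways to measure how much a family of numbers $F=(F_t)_t$ oscillates before it converges. Its \emph{$\varrho$-variation} is
\[ \V^\varrho(F):=\sup_{t_0<t_1<\cdots<t_m}\Big(\sum_{l=1}^m|F_{t_l}-F_{t_{l-1}}|^\varrho\Big)^{1/\varrho}. \]
Its \emph{number of $\lambda$-jumps}, $\NN_\lambda(F)$, is the supremum of all $m\geq0$ for which there are indices
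\[ t_1<t_1'\leq t_2<t_2'\leq\cdots\leq t_m<t_m' \quad\text{with}\quad |F_{t_l'}-F_{t_l}|>\lambda\quad\text{for all } l. \]
Oberlin, Seeger, Tao, Thiele, and Wright \cite[Appendix B]{OSTTW} proved a variational form of the Christ--Kiselev lemma. It gives
\begin{equation}\label{eq:known}
\|\V^\varrho(Sf)\|_{\LL^{p'}(\R^d)}\leq C_{p,\varrho}\|f\|_{\LL^p(\R^d)}\qquad\text{for }\varrho>p.
\end{equation}
The condition $\varrho>p$ is also present in their estimate for the nonlinear Fourier transform, in its discrete analogue by Oliveira e Silva \cite{OeS}, and in the variational restriction theorem of Kova\v{c} \cite{K}. The following examples show what one can hope for beyond that range.

\begin{remark}\label{rem:examples}
Let $d=1$.

(a) If $f=\sum_{n\geq0}a_n\one_{[n,n+1)}$, then $\V^\varrho(Sf)(\xi)\geq(2/\pi)\|a\|_{\ell^\varrho}$ for all $|\xi|\leq1/2$. Thus, for $\varrho<p$ the $\varrho$-variation can be infinite on an interval. The same happens to the $p$-variation if $f$ only belongs to a Lorentz space $\LL^{p,r}$ with $r>p$.

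(b) If $f=\one_{[0,1]}$ and $|\xi|\geq1$, then the points $t_l=l/(2|\xi|)$ give $\lfloor2|\xi|\rfloor$ increments of modulus $1/(\pi|\xi|)$. Hence
\begin{equation}\label{eq:example}
\V^\varrho(Sf)(\xi)\geq\pi^{-1}|\xi|^{1/\varrho-1}.
\end{equation}
In particular, $\V^p(Sf)$ does not belong to $\LL^{p',r}$ for any $r<\infty$. Moreover, the constant in \eqref{eq:known} grows at least like $(\varrho-p)^{-1/p'}$ as $\varrho\to p^+$.
\end{remark}

These examples leave the critical exponent $\varrho=p$ undecided. To our knowledge it has not been shown even that $\V^p(Sf)$ is finite almost everywhere. Our first result says that Remark~\ref{rem:examples} lists all of the obstructions. We write $A\lesssim_P B$ when $A\leq CB$ for a finite constant $C$ depending only on the parameters $P$.

\begin{theorem}\label{thm:fourier}
Let $1<p<2$. For every $f\in\LL^p(\R^d)$ we have
\begin{equation}\label{eq:fweak}
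\|\V^p(Sf)\|_{\LL^{p',\infty}(\R^d)}\lesssim_p\|f\|_{\LL^p(\R^d)}
\end{equation}
and, for $p<\varrho\leq p+1$,
\begin{equation}\label{eq:fblow}
\|\V^\varrho(Sf)\|_{\LL^{p'}(\R^d)}\lesssim_p(\varrho-p)^{-1/p'}\|f\|_{\LL^p(\R^d)}.
\end{equation}
For every $f$ in the larger space $\LL^{p,p'}(\R^d)$ we have
\begin{equation}\label{eq:fjump}
\sup_{\lambda>0}\big\|\lambda\,\NN_\lambda(Sf)^{1/p}\big\|_{\LL^{p'}(\R^d)}\lesssim_p\|f\|_{\LL^{p,p'}(\R^d)}.
\end{equation}
\end{theorem}

By Remark~\ref{rem:examples}, already on the line neither Lorentz space in \eqref{eq:fweak} can be improved, and the power in \eqref{eq:fblow} is optimal. For comparison, the usual inductive proof of \eqref{eq:known} gives a constant of order $(\varrho-p)^{-1}$; it is computed explicitly in \cite[Section 3]{K}.

Theorem~\ref{thm:fourier} is a case of a general principle. Unlike the lemmas in \cite{CK,OSTTW}, it needs two estimates for the operator. We show in Section~\ref{sec:example} that one estimate is not enough.

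\begin{theorem}\label{thm:general}
Let $(Y,\nu)$ and $(X,\sigma)$ be $\sigma$-finite measure spaces. Take $p_0,p_1,q_0,q_1\in[1,\infty)$ with
\begin{equation}\label{eq:nondeg}
p_0\neq p_1,\qquad q_0\neq q_1,\qquad q_0/p_0\neq q_1/p_1.
\end{equation}
Let $T$ be a linear operator from $\LL^{p_0}(\nu)+\LL^{p_1}(\nu)$ to measurable functions on $X$ that is of weak types $(p_0,q_0)$ and $(p_1,q_1)$. Suppose that $(1/p,1/q)$ lies on the open segment between $(1/p_0,1/q_0)$ and $(1/p_1,1/q_1)$, and that $p<q$. For a countable increasing family $(Y_t)_t$ of measurable subsets of $Y$ put
\[ \mathcal{T}f:=\big(T(f\one_{Y_t})\big)_t. \]
Then
\begin{align}
\|\V^p(\mathcal{T}f)\|_{\LL^{q,\infty}(\sigma)}&\lesssim\|f\|_{\LL^p(\nu)},\label{eq:weak}\\
\|\V^\varrho(\mathcal{T}f)\|_{\LL^{q}(\sigma)}&\lesssim(\varrho-p)^{-1/q}\|f\|_{\LL^p(\nu)}\qquad\text{for }p<\varrho\leq p+1,\label{eq:blow}\\
\sup_{\lambda>0}\big\|\lambda\,\NN_\lambda(\mathcal{T}f)^{1/p}\big\|_{\LL^q(\sigma)}&\lesssim\|f\|_{\LL^{p,q}(\nu)}.\label{eq:jump}
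\end{align}
The implicit constants depend only on $p_0,p_1,q_0,q_1,p$ and on the two weak-type norms of $T$.
\end{theorem}

The original setting of Menshov and Paley was that of orthogonal series. There the endpoint estimate becomes a characterization of $\ell^p$.

\begin{corollary}\label{cor:series}
Let $(\varphi_n)_{n\geq1}$ be an orthonormal system on a probability space, with $|\varphi_n|\leq B$ for all $n$, and let $1<p<2$. For a sequence $a=(a_n)_{n\geq1}$ let $F_m:=\sum_{n=1}^m a_n\varphi_n$, $m\geq0$. Then
\[ \|a\|_{\ell^p}\lesssim_{p,B}\|\V^p(F)\|_{\LL^{p',\infty}}\lesssim_{p,B}\|a\|_{\ell^p}. \]
In particular, the partial sums of a trigonometric series with coefficients in $\ell^p$, taken in any fixed order, have finite $p$-variation almost everywhere.
\end{corollary}

The last statement is false for $p=2$, even in the natural order; see the papers of Jones and Wang \cite{JW} and of Lewko and Lewko \cite{LL}.

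Next, we obtain the critical variational estimate for Fourier restriction.

\begin{corollary}\label{cor:restr}
Let $\sigma$ be a Radon measure on $\R^d$. Suppose that $\|\widehat f\,\|_{\LL^{q_1}(\sigma)}\leq C\|f\|_{\LL^{p_1}(\R^d)}$ for all Schwartz functions $f$, where $1<p_1\leq2$ and $1\leq q_1<\infty$. If $1<p<p_1$ and $q:=q_1p'/p_1'>p$, then
\[ \|\V^p(Sf)\|_{\LL^{q,\infty}(\sigma)}+\sup_{\lambda>0}\big\|\lambda\,\NN_\lambda(Sf)^{1/p}\big\|_{\LL^q(\sigma)}\lesssim_{p,p_1,q_1,C}\|f\|_{\LL^p(\R^d)}. \]
\end{corollary}

For the sphere this includes the Tomas--Stein exponents $p=2(d+1)/(d+3)$, $q=2$, because restriction estimates on the line $q=(d-1)p'/(d+1)$ are known past that point \cite{T,Z74}.

Finally, consider the nonlinear Fourier transform. For $f\in\LL^p(\R)$ and $\xi\in\R$ let $t\mapsto G(t,\xi)$ be the curve in $\textup{SU}(1,1)$ determined by
\[ \partial_tG(t,\xi)=G(t,\xi)\begin{pmatrix}0&f(t)e^{-2\pi it\xi}\\ \overline{f(t)}e^{2\pi it\xi}&0\end{pmatrix},\qquad G(0,\xi)=I. \]
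Let $W(\xi)$ be its $p$-variation over $t\in\R$ with respect to a fixed left-invariant Riemannian distance.

\begin{corollary}\label{cor:nonlinear}
For $1<p<2$ and $f\in\LL^p(\R)$ we have
\[ \big\|\min\{W,W^{1/p}\}\big\|_{\LL^{p',\infty}(\R)}\lesssim_p\|f\|_{\LL^p(\R)}. \]
\end{corollary}

We now outline the proof of Theorem~\ref{thm:general}. The Christ--Kiselev argument repeatedly bisects the measure $|f|^p\dd\nu$. At $\varrho=p$ its bound is the same for every generation of the bisection, so the generations cannot be summed. We avoid this in two steps.

In Section~\ref{sec:single} we bisect a function of essentially constant modulus, and we count jumps of one fixed size. The two estimates for $T$ then single out one generation, and the contributions of the others decay geometrically. In Section~\ref{sec:general} we show that a given number of jumps of a given size can essentially be produced by only one level set of $f$. The resulting distributional inequality, Lemma~\ref{lm:main}, gives all three estimates in Section~\ref{sec:proofs}.

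Several of the ingredients are well known. Bisection comes from \cite{CK}, and its use for variation norms from \cite{OSTTW}. Balancing two geometric bounds is in the spirit of Bourgain's argument in \cite{B85}. Estimating variations through jumps goes back to Pisier and Xu \cite{PX} and Bourgain \cite{B89}; see also Jones, Seeger, and Wright \cite{JSW}. That passage normally loses the critical exponent. It does not do so here, because Lemma~\ref{lm:main} records which level set of $f$ is responsible for the jumps.

\section{Notation and reductions}
Until the end of the proof of Theorem~\ref{thm:general} we work under its hypotheses. All constants, including $c,C\in(0,\infty)$, may depend on the parameters listed there. We use the standard equivalence
\[ \|f\|_{\LL^{p,q}(\nu)}^q\approx\sum_{k\in\Z}\big(2^{kp}\,\nu\{|f|>2^k\}\big)^{q/p}. \]

Put
\[ s:=q/p>1,\qquad s_0:=q_0/p_0,\qquad s_1:=q_1/p_1. \]
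By \eqref{eq:nondeg} we may assume $s_0<s_1$, and then $s_0<s<s_1$. The line through $(1/p_0,1/q_0)$ and $(1/p_1,1/q_1)$ misses the origin and is parallel to neither axis. It therefore has the equation $\beta x+\gamma y=1$ with real numbers $\beta,\gamma\neq0$. Consequently,
\begin{equation}\label{eq:line}
q_0=\gamma+\beta s_0,\qquad q_1=\gamma+\beta s_1,\qquad q=\gamma+\beta s,\qquad p=\beta+\gamma/s.
\end{equation}
For the Fourier transform one has $\beta=\gamma=1$.

By monotone convergence we may assume that the family $(Y_t)_t$ is finite. We may also assume that $\nu$ has no atoms. Indeed, replace $Y$ and $Y_t$ by their products with $[0,1]$, and replace $T$ by $g\mapsto T\big(\int_0^1g(\cdot,z)\dd z\big)$. This does not increase the weak-type norms.

\begin{remark}\label{rem:subadd}
Convergence of $g_n$ in $\LL^{p_0}(\nu)+\LL^{p_1}(\nu)$ implies convergence of $Tg_n$ in measure. Hence, if a series $g=\sum_ig_i$ converges in that space, then $|Tg|\leq\sum_i|Tg_i|$ almost everywhere. Apply this to the finitely many functions $g\one_{Y_{t'}\setminus Y_t}$. If $\lambda_i>0$ and $\sum_i\lambda_i\leq\lambda$, then at almost every point each $\lambda$-jump of $\mathcal{T}g$ is a $\lambda_i$-jump of $\mathcal{T}g_i$ for some $i$. Thus
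\[ \NN_\lambda(\mathcal{T}g)\leq\sum_i\NN_{\lambda_i}(\mathcal{T}g_i)\qquad\text{a.e.} \]
\end{remark}

\section{Jumps produced by one level set}\label{sec:single}

\begin{lemma}\label{lm:single}
Let $r\in(s_0,s_1)$ and $r\geq1$. Suppose that $|g|\leq h\one_E$, where $h>0$ and $\nu(E)<\infty$. Then for all $\lambda,n\in(0,\infty)$ we have
\begin{equation}\label{eq:single}
\sigma\{\NN_\lambda(\mathcal{T}g)>n\}\lesssim_r\Big(\frac h\lambda\Big)^{\gamma}\bigg(\frac{\nu(E)}{n}\Big(\frac h\lambda\Big)^{\beta}\bigg)^{r}.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we take $h=1$. The sets $Y_t$ cut $E$ into finitely many layers. Since $\nu$ has no atoms, we can map these layers in a measure-preserving way to consecutive intervals. This gives a map $u\colon E\to[0,\nu(E))$ that sends $\nu|_E$ to Lebesgue measure, and nondecreasing numbers $b_t$ such that
\[ E\cap Y_t=\{u<b_t\} \]
up to null sets. For an interval $I\subseteq[0,\nu(E))$ write $g_I:=g\one_{\{u\in I\}}$. The increments of $\mathcal{T}g$ are then the functions $Tg_{[b_t,b_{t'})}$.

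For $j\in\Z$ let $\mathcal{D}_j$ consist of those intervals $2^j\lambda^\beta[l,l+1)$, $l\in\Z$, that are contained in $[0,\nu(E))$. Clearly
\begin{equation}\label{eq:count}
\#\mathcal{D}_j\leq2^{-j}\lambda^{-\beta}\nu(E).
\end{equation}
Take a small $\varepsilon>0$, to be fixed below. Put $\lambda_j:=c2^{-\varepsilon|j|}\lambda$, with $c$ chosen so that $2\sum_j\lambda_j=\lambda$.

Up to a null set, each interval $J=[b_t,b_{t'})$ is the disjoint union of its maximal subintervals from $\bigcup_j\mathcal{D}_j$, and at most two of these belong to any one $\mathcal{D}_j$. By Remark~\ref{rem:subadd}, at almost every point where $|Tg_J|>\lambda$ there are $j\in\Z$ and $I\in\mathcal{D}_j$ with $I\subseteq J$ and $|Tg_I|>\lambda_j$. Disjoint intervals $J$ lead to different intervals $I$, so
\begin{equation}\label{eq:chain}
\NN_\lambda(\mathcal{T}g)\leq\sum_{j\in\Z}\sum_{I\in\mathcal{D}_j}\one_{\{|Tg_I|>\lambda_j\}}\qquad\text{a.e.}
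\end{equation}

For $I\in\mathcal{D}_j$ and $m\in\{0,1\}$, the weak-type hypothesis and \eqref{eq:line} give
\[ \sigma\{|Tg_I|>\lambda_j\}\lesssim\lambda_j^{-q_m}(2^j\lambda^\beta)^{s_m}\lesssim_\varepsilon\lambda^{-\gamma}\,2^{js_m+\varepsilon|j|q_m}. \]
The power of $\lambda$ is the same for both values of $m$, which is the reason for choosing $\lambda^\beta$ as the unit of length. Now \eqref{eq:count}, \eqref{eq:chain}, and Minkowski's inequality yield
\[ \|\NN_\lambda(\mathcal{T}g)\|_{\LL^r(\sigma)}\lesssim_\varepsilon\nu(E)\,\lambda^{-\beta-\gamma/r}\sum_{j\in\Z}\min_{m\in\{0,1\}}2^{j(s_m/r-1)+\varepsilon|j|q_m/r}. \]
We use $m=0$ for $j\geq0$ and $m=1$ for $j<0$. Since $s_0<r<s_1$, the series converges when $\varepsilon$ is small enough. Chebyshev's inequality then gives \eqref{eq:single}.
\end{proof}

\section{General functions}\label{sec:general}
Take a nonzero $f\in\LL^{p,q}(\nu)$; recall that this space contains $\LL^p(\nu)$. For $k\in\Z$ put
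\[ E_k:=\{2^{k-1}<|f|\leq2^k\},\qquad f_k:=f\one_{E_k},\qquad v_k:=2^{kp}\nu(E_k). \]
The sequence $(v_k)_k$ is bounded and $p$ lies strictly between $p_0$ and $p_1$. Hence $f=\sum_kf_k$ converges in $\LL^{p_0}(\nu)+\LL^{p_1}(\nu)$.

For a small $\varepsilon\in(0,|\gamma|/s)$ we introduce the slowly varying majorant
\[ w_k:=\sum_{i\in\Z}2^{-\varepsilon|i|}v_{k+i}>0. \]
It satisfies
\begin{equation}\label{eq:slow}
v_{k+i}\leq2^{\varepsilon|i|}w_k,\qquad2^{-\varepsilon}\leq\frac{w_{k+1}}{w_k}\leq2^\varepsilon,
\end{equation}
and, by Young's inequality,
\begin{equation}\label{eq:sums}
\sum_kw_k\lesssim_\varepsilon\|f\|_{\LL^p(\nu)}^p,\qquad\sum_kw_k^s\lesssim_\varepsilon\|f\|_{\LL^{p,q}(\nu)}^q.
\end{equation}
In view of \eqref{eq:single}, the natural number of $\lambda$-jumps to attribute to $f_k$ is
\begin{equation}\label{eq:ndef}
n(k,\lambda):=w_k2^{-kp}\Big(\frac{2^k}{\lambda}\Big)^\beta=w_k\,2^{-k\gamma/s}\lambda^{-\beta}.
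\end{equation}

\begin{lemma}\label{lm:main}
If $\varepsilon$ is small enough in terms of the exponents, then there are measurable sets $A(k,\lambda)\subseteq X$, for $k\in\Z$ and $\lambda>0$, with the following properties.
\begin{itemize}
\item[(a)] We have $\sigma(A(k,\lambda))\lesssim(2^k/\lambda)^\gamma$.
\item[(b)] If $\NN_\lambda(\mathcal{T}f)(\xi)\neq0$, then there is $k\in\Z$ such that
\[ \xi\in A(k,\lambda)\qquad\text{and}\qquad1\leq\NN_\lambda(\mathcal{T}f)(\xi)\leq Cn(k,\lambda). \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_0:=\sum_{i\in\Z}2^{-\varepsilon|i|}$ and define
\[ A(k,\lambda):=\{\NN_\lambda(\mathcal{T}f)>C_0\,n(k,\lambda)\}. \]

(a) Fix $k$ and $\lambda$. For $i\in\Z$ put
\[ \lambda_i:=C_0^{-1}2^{-\varepsilon|i|}\lambda,\qquad n_i:=2^{-\varepsilon|i|}n(k,\lambda). \]
By Remark~\ref{rem:subadd},
\begin{equation}\label{eq:union}
\sigma(A(k,\lambda))\leq\sum_{i\in\Z}\sigma\{\NN_{\lambda_i}(\mathcal{T}f_{k+i})>n_i\}.
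\end{equation}
Since $s>1$ and $s_0<s<s_1$, there is $\eta>0$, depending only on the exponents, such that both numbers $r=(1\pm\eta)s$ are admissible in Lemma~\ref{lm:single}. We apply that lemma to $f_{k+i}$ with $h=2^{k+i}$. From \eqref{eq:slow} and \eqref{eq:ndef} we obtain
\[ \frac{\nu(E_{k+i})}{n_i}\Big(\frac{2^{k+i}}{\lambda_i}\Big)^\beta\lesssim_\varepsilon2^{-i(p-\beta)+(2+|\beta|)\varepsilon|i|}. \]
Recalling that $p-\beta=\gamma/s$, we conclude that the $i$-th term in \eqref{eq:union} is
\[ \lesssim_\varepsilon\Big(\frac{2^k}{\lambda}\Big)^\gamma\,2^{i\gamma(1-r/s)+C\varepsilon|i|}, \]
where $C$ does not depend on $\varepsilon$. Choose $r=(1+\eta)s$ if $i\gamma\geq0$ and $r=(1-\eta)s$ otherwise. The last factor then equals $2^{-(\eta|\gamma|-C\varepsilon)|i|}$, which is summable in $i$ for small $\varepsilon$. We fix such an $\varepsilon$ from now on.

(b) By \eqref{eq:slow} and \eqref{eq:ndef}, the ratio $n(k+1,\lambda)/n(k,\lambda)$ lies between $2^{-\gamma/s-\varepsilon}$ and $2^{-\gamma/s+\varepsilon}$. Since $\varepsilon<|\gamma|/s$, the sequence $k\mapsto n(k,\lambda)$ is monotone, tends to $0$ at one end, and tends to $\infty$ at the other. For every positive integer $N$ there is therefore $k$ with
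\[ C_0\,n(k,\lambda)<N\leq2^{2|\gamma|/s}C_0\,n(k,\lambda). \]
We apply this to $N=\NN_\lambda(\mathcal{T}f)(\xi)$, which is finite because the family $(Y_t)_t$ is finite.
\end{proof}

\section{From jumps to variations}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We begin with the jump inequality. Lemma~\ref{lm:main}, \eqref{eq:ndef}, and \eqref{eq:line} give
\[ \int_X\NN_\lambda(\mathcal{T}f)^s\dd\sigma\lesssim\sum_kn(k,\lambda)^s\Big(\frac{2^k}{\lambda}\Big)^\gamma=\lambda^{-q}\sum_kw_k^s. \]
Together with \eqref{eq:sums}, this proves \eqref{eq:jump}.

Now let $f\in\LL^p(\nu)$, and abbreviate $n_{k,j}:=n(k,2^j)$ and $A_{k,j}:=A(k,2^j)$. Then
\begin{equation}\label{eq:basic}
2^{jp}n_{k,j}=w_k2^{(j-k)\gamma/s},\qquad\sigma(A_{k,j})\lesssim2^{-(j-k)\gamma}.
\end{equation}
Along any increasing sequence of indices, at most $\NN_{2^j}(\mathcal{T}f)$ increments have modulus in $(2^j,2^{j+1}]$. For $p\leq\varrho\leq p+1$, part (b) of Lemma~\ref{lm:main} thus implies
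\begin{equation}\label{eq:pointwise}
\V^\varrho(\mathcal{T}f)^\varrho\leq\sum_j2^{(j+1)\varrho}\,\NN_{2^j}(\mathcal{T}f)\lesssim\sum_{\substack{j,k\in\Z\\ n_{k,j}\geq c}}2^{j\varrho}n_{k,j}\one_{A_{k,j}}.
\end{equation}

For $\varrho=p$ we discard the constraint $n_{k,j}\geq c$ and use \eqref{eq:basic} to get
\[ \V^p(\mathcal{T}f)^p\lesssim\sum_kw_kH_k,\qquad\text{where}\quad H_k:=\sum_j2^{(j-k)\gamma/s}\one_{A_{k,j}}. \]
The coefficients in $H_k$ form a geometric progression with ratio $2^{\gamma/s}\neq1$. Hence a point at which $H_k>\tau$ must lie in some $A_{k,j}$ with $2^{(j-k)\gamma/s}\geq c\tau$. By \eqref{eq:basic} these sets have total measure $\lesssim\tau^{-s}$, so
\[ \|H_k\|_{\LL^{s,\infty}(\sigma)}\lesssim1 \]
uniformly in $k$. Since $s>1$, the quasinorm of $\LL^{s,\infty}$ is equivalent to a norm. Therefore
\[ \|\V^p(\mathcal{T}f)\|_{\LL^{q,\infty}(\sigma)}^p=\big\|\V^p(\mathcal{T}f)^p\big\|_{\LL^{s,\infty}(\sigma)}\lesssim\sum_kw_k\lesssim\|f\|_{\LL^p(\nu)}^p, \]
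which is \eqref{eq:weak}.

It remains to prove \eqref{eq:blow}. The variation decreases in $\varrho$, so we may assume that $\theta:=1-p/\varrho>0$ satisfies $|\beta|\theta\leq|\gamma|/(2s)$. Raising \eqref{eq:pointwise} to the power $p/\varrho<1$ gives
\[ \V^\varrho(\mathcal{T}f)^p\lesssim\sum_kw_k\widetilde H_k,\qquad\text{where}\quad\widetilde H_k:=\sum_{j:\,n_{k,j}\geq c}2^{(j-k)\gamma/s}n_{k,j}^{-\theta}\one_{A_{k,j}}. \]
For fixed $k$ the numbers $n_{k,j}$ form a geometric progression with ratio $2^{-\beta}\neq1$. The coefficients in $\widetilde H_k$ thus have ratio $2^{\gamma/s+\beta\theta}$, which stays away from $1$. It follows that $\widetilde H_k$ is pointwise bounded by a constant times the supremum of its terms. By \eqref{eq:basic},
\[ \int_X\widetilde H_k^s\dd\sigma\lesssim\sum_{j:\,n_{k,j}\geq c}n_{k,j}^{-\theta s}\lesssim\frac1\theta. \]
Minkowski's inequality and \eqref{eq:sums} now give $\|\V^\varrho(\mathcal{T}f)\|_{\LL^q(\sigma)}^p\lesssim\theta^{-1/s}\|f\|_{\LL^p(\nu)}^p$. This is \eqref{eq:blow}, because $ps=q$ and $\theta\approx\varrho-p$.
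\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Apply Theorem~\ref{thm:general} to the Fourier transform with $p_0=(1+p)/2$, $q_0=p_0'$, and $p_1=q_1=2$. The hypotheses hold by the Hausdorff--Young inequality. We take $Y_t=\{|x|\leq t\}$ for rational $t\geq0$. Since $S_tf(\xi)$ is continuous in $t$, restricting to rational $t$ changes neither the variation nor the number of jumps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
The operator $Ta:=\sum_na_n\varphi_n$ maps $\ell^1$ to $\LL^\infty$ and $\ell^2$ to $\LL^2$, and hence $\ell^{p_0}$ to $\LL^{p_0'}$ for $1<p_0<2$. The upper bound follows from \eqref{eq:weak} with $Y_m=\{1,\ldots,m\}$, $m\geq0$. For the lower bound, observe that
\[ \V^p(F)^p\geq\sum_n|a_n|^p|\varphi_n|^p\qquad\text{and}\qquad\int|\varphi_n|^p\geq B^{p-2}, \]
and that $\LL^{p',\infty}$ embeds in $\LL^p$ on a probability space.
\end{proof}

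\begin{proof}[Proof of Corollary~\ref{cor:restr}]
Put $\gamma=q_1/p_1'$. Interpolation with the trivial $\LL^1\to\LL^\infty$ bound gives the restriction estimate for $p_0=(1+p)/2$ and $q_0=\gamma p_0'$. The restriction operator therefore extends to $\LL^{p_0}+\LL^{p_1}$. By approximation, on integrable functions in that space it agrees $\sigma$-a.e.\ with the Fourier integral. Along the line $1/p+\gamma/q=1$ both $q$ and $q/p$ are strictly decreasing functions of $p$, so \eqref{eq:nondeg} holds. We conclude as in the proof of Theorem~\ref{thm:fourier}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonlinear}]
We use the following estimate from \cite[Appendix C]{OSTTW}, which rests on ideas of Lyons. Let $1\leq p<2$ and let $\Gamma$ be a smooth curve in a connected Lie group with a left-invariant Riemannian distance. If $U$ denotes the $p$-variation of the Lie algebra valued curve $t\mapsto\int_0^t\Gamma^{-1}\Gamma'$, then the $p$-variation of $\Gamma$ is at most $U+C\min\{U^2,U^p\}$.

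For $\Gamma=G(\cdot,\xi)$ the quantity $U=U(\xi)$ is comparable to the $p$-variation of
\[ t\mapsto\int_0^tf(x)e^{-2\pi ix\xi}\dd x. \]
The estimate extends from smooth $f$ to $f\in\LL^p(\R)$ by approximation in $\LL^1$ on compact intervals, because the curves then converge uniformly and their traces converge in $1$-variation. Hence $\min\{W,W^{1/p}\}\lesssim_pU$. It remains to apply \eqref{eq:weak} to the Fourier transform with $Y_t=(-\infty,t]$, $t\in\mathbb{Q}$.
\end{proof}

\section{One estimate is not sufficient}\label{sec:example}
We finish by showing that the endpoint does not follow from a single $\LL^p\to\LL^q$ bound with $p<q$. Let $1<p<2$ and $R>2$. Equip $X=[1,R]$ with the probability measure $\textup{d}\sigma(\xi)=\textup{d}\xi/(\xi\log R)$, and define
\[ T_Rg(\xi):=(\xi\log R)^{1/p'}\,\widehat g(\xi). \]
By the Hausdorff--Young inequality, $T_R$ is a contraction from $\LL^p(\R)$ to $\LL^q(\sigma)$ for every $q\leq p'$. On the other hand, for $f=\one_{[0,1]}$ and $Y_t=[-t,t]$, inequality \eqref{eq:example} gives
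\[ \V^p(\mathcal{T}_Rf)(\xi)\geq\pi^{-1}(\log R)^{1/p'}\qquad\text{for every }\xi\in X. \]
Letting $R\to\infty$, we see that the norm of an operator from $\LL^p$ to $\LL^{p'}$ does not control the $p$-variation of its truncations in any space $\LL^{q,\infty}$. The same example shows that the condition $p_0\neq p_1$ cannot be removed from Theorem~\ref{thm:general}.

\begin{thebibliography}{99}

\bibitem{B85} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{B89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{69} (1989), 5--45.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{JSW} R. L. Jones, A. Seeger, and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6711--6742.

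\bibitem{JW} R. L. Jones and G. Wang, \emph{Variation inequalities for the Fej\'er and Poisson kernels}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4493--4518.

\bibitem{K} V. Kova\v{c}, \emph{Fourier restriction implies maximal and variational Fourier restriction}, J. Funct. Anal. \textbf{277} (2019), 3355--3372.

\bibitem{LL} A. Lewko and M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. \textbf{262} (2012), 2561--2607.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele, and J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{OeS} D. Oliveira e Silva, \emph{A variational nonlinear Hausdorff--Young inequality in the discrete setting}, Math. Res. Lett. \textbf{25} (2018), 1993--2015.

\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

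\bibitem{T} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{Z36} A. Zygmund, \emph{A remark on Fourier transforms}, Proc. Cambridge Philos. Soc. \textbf{32} (1936), 321--327.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vols. I and II, second edition, Cambridge University Press, 1959.

\bibitem{Z74} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
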